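\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\hH}{\widehat H}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\title{Complete integrability of dented and long-diagonal pentagram maps}
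\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the dented pentagram maps, and more generally the long-diagonal ones, are algebraic-geometric integrable in every dimension, on both twisted and closed polygons, and we compute the dimensions of their invariant tori. For twisted $n$-gons there is no restriction on $n$, and Liouville integrability holds as well. For closed $n$-gons we cover every $n$ for which the map is dominant and nontrivial. We also show that integrability does not extend to arbitrary diagonals: the pentagram map in 3D with the jump tuple $(2,3)$ has dynamical degree $9$. This confirms a conjecture of Khesin and Soloviev.
\end{abstract}

\tableofcontents

\section*{Introduction}

The pentagram map of Schwartz \cite{Sch} replaces a plane polygon by the polygon cut out by its shortest diagonals. It is integrable in the Liouville--Arnold sense \cite{OST1,OST2} and in the algebraic-geometric sense \cite{Sol,W1}. Liouville integrability is also known for deeper diagonals of twisted plane polygons and for twisted corrugated polygons \cite{GSTV}.

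For generic polygons in $\PP^d$ the known results are weaker. Khesin and Soloviev introduced the short-diagonal maps in \cite{KS1}, and the dented and deep-dented maps in \cite{KS2}. The \emph{dented map} $T_m$, $1\le m\le d-1$, intersects $d$ consecutive hyperplanes
$$
P_k=(v_k,\dots,v_{k+m-1},v_{k+m+1},\dots,v_{k+d}).
$$
The main theorem of \cite{KS2} gives a Lax representation with a spectral parameter for $T_m$ on twisted and closed $n$-gons. The fibration into Jacobians was obtained in 3D only: in \cite{KS1} for the short-diagonal map, and in \cite{KS2} for the dented maps on twisted $n$-gons with odd $n$.

Later Izosimov \cite{Iz} described these maps as refactorizations of difference operators, and found invariant Poisson structures for which the spectral invariants commute. Izosimov and Khesin \cite{IK} extended this to the class of \emph{long-diagonal maps}, which, together with their inverses, includes all the above maps on generic polygons. These results do not say that there are enough independent integrals, and both Liouville and algebraic-geometric integrability are left open in \cite{Iz}. In this paper we prove both.

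We work over $\C$. We call a birational map \emph{algebraic-geometric integrable with tori of dimension $\gamma$} if its phase space is birational to a family of Jacobians $\Pic^\gamma(\Gamma_b)$ of smooth curves of genus $\gamma$, and some power of the map preserves each Jacobian and acts on it by a translation. We call a birational map of an $N$-dimensional variety \emph{Liouville integrable} if it preserves a rational Poisson structure of some generic rank $2\gamma$ and has $N-\gamma$ independent commuting rational first integrals.

\medskip
The paper contains the following results.
\smallskip

$\bullet$ For the dented maps the Lax representation of \cite{KS2} is strengthened as follows.

\begin{theorem}\label{thm:dented}
Let $d\ge2$ and $1\le m\le d-1$. For every $n\ge1$ the dented map $T_m$ on twisted $n$-gons in $\PP^d$ is Liouville integrable and algebraic-geometric integrable, with tori of dimension
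$$
g=1+\frac{d(n-1)-\gcd(n,m+1)-\gcd(n,d-m+1)}2 .
$$
For every $n\ge d+3$ the map $T_m$ on closed $n$-gons is algebraic-geometric integrable, with tori of dimension $g-d(d+1)/2$.
\end{theorem}

The bound $n\ge d+3$ excludes nothing, since generic closed polygons with fewer vertices have no projective moduli.
\smallskip

$\bullet$ Theorem \ref{thm:dented} is a special case of a statement about the long-diagonal maps
\begin{equation}\label{eq:T}
Tv_k=(v_k,v_{k+r},\dots,v_{k+pr})\cap(v_{k+s},v_{k+s+r},\dots,v_{k+s+qr}),\qquad p+q=d,
\end{equation}
where parentheses denote the projective span, see Definition \ref{def:T}. Set
\begin{equation}\label{eq:g}
B=d\gcd(n,r)+\gcd(n,s)+\gcd(n,s+(q-p)r),\qquad g=1+\frac{nd-B}2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $T$ be a long-diagonal map in $\PP^d$.

$i)$ For every $n\ge1$ the map $T$ on twisted $n$-gons is algebraic-geometric integrable with tori of dimension $g$. It is also Liouville integrable: it has an invariant Poisson structure of rank $2g$ and $nd-g$ independent commuting integrals.

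$ii)$ Let $n\ge d+3$. Unless $T$ on closed $n$-gons is undefined, is an index shift, or is not dominant, it is birational and algebraic-geometric integrable with tori of dimension $g-d(d+1)/2$.
\end{theorem}

The excluded values of $n$ are listed in Definition \ref{def:adm}. For each map there are finitely many of them.
\smallskip

$\bullet$ Problem 0.4 of \cite{KS2} asks whether some choice of the diagonal hyperplane gives a non-integrable map. The first candidate is the map $T_{(2,3),(1,1)}$ in 3D, which intersects three consecutive planes $(v_k,v_{k+2},v_{k+5})$. Its non-integrability was conjectured in \cite{KS3} on numerical grounds.

\begin{theorem}\label{thm:non}
For every even $n\ge12$ the map $T_{(2,3),(1,1)}$ has dynamical degree $9$ on projective classes of both closed and twisted $n$-gons in $\PP^3$. In particular, it is not algebraic-geometric integrable.
\end{theorem}

Exponential degree growth was previously proved by Weinreich \cite{W2} for certain skew pentagram maps in the plane. Those maps intersect diagonals of two different lengths, so they are not among the maps of \cite{KS2}.
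\medskip

The proof of Theorem \ref{thm:main} uses the difference operator of \cite{Iz,IK}, rewritten on the lattice $\Z^2$. We recover a polygon from a curve and a line bundle by the classical method of van Moerbeke--Mumford \cite{vMM} and Krichever \cite{Kr}, organized by means of the discrete Abel map of Fock \cite{Fock}, which comes from the dimer systems of \cite{GK}. A count of parameters then shows that a generic polygon arises in this way. The main difficulty is the closed case, where the spectral curve has a point of multiplicity at least $d+1$. One has to show that the generic curve is irreducible and has no further degeneration. This is done in Section \ref{sect:closed}.

\section{Long-diagonal maps and difference operators}

\subsection{Definitions and examples}

A \emph{twisted $n$-gon} is a sequence $v_k\in\PP^d$, $k\in\Z$, together with a monodromy $M\in PGL_{d+1}$ such that $v_{k+n}=Mv_k$. It is \emph{closed} if $M=1$. Twisted and closed $n$-gons form the irreducible varieties $(\PP^d)^n\times PGL_{d+1}$ and $(\PP^d)^n$. Their quotients by $PGL_{d+1}$, considered up to birational equivalence, are denoted by ${\mathcal P}_n$ and ${\mathcal C}_n$. These are the phase spaces in the theorems above. Their dimensions are $nd$ and (for $n\ge d+2$) $d(n-d-2)$.

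\begin{definition}[\cite{IK}]\label{def:T}
Let $p,q,r\ge1$ and $s$ be integers such that $\gcd(r,s)=1$ and the progressions
$$
A_+=\{0,r,\dots,pr\},\qquad A_-=\{s,s+r,\dots,s+qr\}
$$
are disjoint. Put $d=p+q$ and $A=A_+\cup A_-$. The corresponding \emph{long-diagonal} (or bi-diagonal) \emph{map} on polygons in $\PP^d$ is the map \eqref{eq:T}.
\end{definition}

We require $\gcd(r,s)=1$ throughout. If this number were $e>1$, formula \eqref{eq:T} would act separately on the $e$ subpolygons $(v_{ek+j})_{k\in\Z}$, by the map with parameters $r/e$ and $s/e$.

\begin{example}\label{ex:dent}
Take $r=1$, $p=m$, $q=d-m$ and $s=m+\rho-1$, where $\rho\ge2$. The hyperplane $(v_j,\dots,v_{j+d-1})$ contains the points $Tv_k$ for $j-\rho-m<k\le j-\rho$ and for $j\le k<j+d-m$. These points span a deep-dented diagonal with the jump tuple $(1,\dots,1,\rho,1,\dots,1)$, where $\rho$ is at the $m$th place. Hence, when $T$ is birational, its inverse is the deep-dented map of \cite{KS2}, up to an index shift. For $\rho=2$ the inverse is the dented map $T_m$, cf.\ \cite[Proposition 3.1]{KS2}.

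The short-diagonal map corresponds to $r=2$, $s=1$, $p=\lceil d/2\rceil$, $q=\lfloor d/2\rfloor$, see \cite{IK}.
\end{example}

\begin{definition}\label{def:adm}
A number $n\ge d+3$ is \emph{admissible} for $T$ if

$(a)$ the elements of $A$ are distinct modulo $n$;

$(b)$ $n':=n/\gcd(n,r)\ge d+1$;

$(c)$ $p\ne q$ or $2s\not\equiv0 \pmod n$.
\end{definition}

For the dented maps we have $r=1$, $s=m+1$ and $A=\{0,\dots,d+1\}$, so all $n\ge d+3$ are admissible.

\begin{proposition}\label{prop:adm}
If $n\ge d+3$ is not admissible, then on closed $n$-gons the map $T$ is undefined, is an index shift, or is not dominant.
\end{proposition}

\begin{proof}
If $(a)$ fails, then \eqref{eq:T} involves at most $d+1$ distinct vertices. Generically they are independent, so the intersection is spanned by the vertices common to the two subspaces. Thus $T$ is undefined or is a shift.

If $(b)$ fails, then $\gcd(n,r)>1$, so $r\Z$ and $s+r\Z$ are disjoint modulo $n$. The $n'\le d$ points $Tv_k$, $k\in r\Z$, lie in the intersection of the spans of $\{v_k\}_{k\in r\Z}$ and $\{v_k\}_{k\in s+r\Z}$. In $\C^{d+1}$ this intersection generically has dimension $\max(0,2n'-d-1)<n'$. So these points are always dependent, and $T$ is not dominant.

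If $(a)$ holds and $(c)$ fails, then $Tv_{k+s}=Tv_k$, and again $T$ is not dominant.
\end{proof}

\subsection{The spectral function}

Define $\pi:\Z^2\to\Z$ by $\pi(i,j)=ri+sj$, and let $\Lambda=\pi^{-1}(n\Z)$, a sublattice of index $n$. Let $\TT=\operatorname{Hom}(\Lambda,\C^*)$, and write $\chi^\lambda$ for the function $\chi\mapsto\chi(\lambda)$ on $\TT$. The lattice $\Lambda$ has a basis consisting of $(-s,r)$ and a vector $\lambda_1$ with $\pi(\lambda_1)=n$. Thus
$$
w=\chi^{(-s,r)},\qquad z=\chi^{\lambda_1}
$$
are coordinates on $\TT$. Let $\Ss\subset\TT$ be the subgroup $w=1$.

Let $\Delta$ be the trapezoid with vertices $(0,0),(p,0),(q,1),(0,1)$. Its set $S$ of $d+2$ lattice points is mapped by $\pi$ bijectively onto $A$. We number its bottom, top, left and right sides by $\sigma=1,2,3,4$. Their primitive inner normals and their lattice lengths are
$$
\ell_1=j,\quad \ell_2=-j,\quad \ell_3=i,\quad \ell_4=-i-(p-q)j,\qquad (m_1,m_2,m_3,m_4)=(p,q,1,1).
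$$
If $u_\sigma$ is a primitive vector along the side $\sigma$, then $\ell_\sigma(\Lambda)=e_\sigma\Z$, where $e_\sigma=\gcd(n,\pi(u_\sigma))$. Explicitly,
$$
e_1=e_2=\gcd(n,r),\qquad e_3=\gcd(n,s),\qquad e_4=\gcd(n,s+(q-p)r).
$$
With respect to $\Lambda$, the polygon $n\Delta$ has area $nd/2$ and sides of lengths $m_\sigma e_\sigma$. By Pick's formula, the numbers $B$ and $g$ in \eqref{eq:g} count its boundary and interior points in $\Lambda$. We call a Laurent polynomial on $\TT$ \emph{full} if its Newton polygon is exactly $n\Delta$.

Lift a polygon to vectors $V_k\in\C^{d+1}$ with $V_{k+n}=MV_k$, $M\in GL_{d+1}$, taking $M=1$ for closed polygons. Suppose that for each $k$ the vectors $V_{k+a}$, $a\in A$, span $\C^{d+1}$. Then they satisfy a linear relation which is unique up to a factor. In other words, the function $V\circ\pi$ on $\Z^2$ is annihilated by an operator
$$
(\cD\psi)(x)=\sum_{\alpha\in S}c_\alpha(x)\,\psi(x+\alpha)
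$$
with $\Lambda$-periodic coefficients, unique up to left multiplication by a function. For $\chi\in\TT$ let ${\mathcal F}_\chi$ be the $n$-dimensional space of functions with $\psi(x+\lambda)=\chi(\lambda)\psi(x)$ for all $\lambda\in\Lambda$. The \emph{spectral function} is $R(\chi)=\det(\cD|_{{\mathcal F}_\chi})$.

\begin{lemma}\label{lem:R}
The function $R$ is a Laurent polynomial supported in $n\Delta$. It is full if the coefficients $c_\alpha$ at the four vertices of $\Delta$ vanish nowhere. The sum of its terms on the left side of $n\Delta$ is
\begin{equation}\label{eq:left}
\prod_O\Big(\prod_{x\in O}c_{(0,0)}(x)\pm\chi^{(0,n/e_3)}\prod_{x\in O}c_{(0,1)}(x)\Big),
\end{equation}
where $O$ runs over the orbits of the translation by $(0,1)$ in $\Z^2/\Lambda$.
\end{lemma}

\begin{proof}
The determinant is the sum of the terms $\pm\chi^{\sum_x\alpha(x)}\prod_x c_{\alpha(x)}(x)$ over all maps $\alpha:\Z^2/\Lambda\to S$ for which $x\mapsto x+\alpha(x)$ is a permutation. All exponents lie in $n\Delta$, and a vertex of $n\Delta$ is attained only by the corresponding constant map. The left side is attained when $\alpha$ takes only the values $(0,0)$ and $(0,1)$. Such a map gives a permutation exactly when it is constant on each orbit $O$.
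\end{proof}

\section{Spectral curves}

Let $Y$ be a smooth projective toric surface with the torus $\TT$, whose fan refines the normal fan of $n\Delta$. Let $Y_\sigma$ be the boundary divisor corresponding to the side $\sigma$. Laurent polynomials supported in $n\Delta$ are the sections of a base point free divisor class $H$. We have (see \cite{CLS})
$$
H^2=nd,\qquad -K_Y\cdot H=B,\qquad H\cdot Y_\sigma=m_\sigma e_\sigma,\qquad \dim|H|=g+B-1 .
$$
The curve defined by a full polynomial meets the boundary only along the four $Y_\sigma$, and avoids the torus-fixed points.

\subsection{Twisted polygons}

\begin{proposition}\label{prop:tw}
A generic curve $\Gamma\in|H|$ is smooth and irreducible of genus $g$, and is transversal to the boundary. It meets $\Ss$ in at least $d+1$ distinct points, and it is preserved by no nontrivial translation of $\TT$.
\end{proposition}

\begin{proof}
The first sentence follows from the Bertini theorems and the adjunction formula. On $\Ss$ we have $\chi^\lambda=z^{\pi(\lambda)/n}$. So the equation of $\Gamma$ restricts to a generic Laurent polynomial in $z$ with a given support, whose extreme exponents are $\min A$ and $\max A$. It has $\max A-\min A\ge d+1$ simple roots in $\C^*$. The last claim holds because the differences of the points of $n\Delta\cap\Lambda$ generate $\Lambda$, as they do for any lattice polygon.
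\end{proof}

\subsection{Closed polygons}\label{sect:closed}

For a closed polygon the $d+1$ coordinates of $V\circ\pi$ lie in the kernel of $\cD$ on ${\mathcal F}_1$. Hence $R$ vanishes to order at least $d+1$ at the unit $1\in\TT$. Let $\widehat Y$ be the blow-up of $Y$ at this point, with the exceptional curve $E$ and the canonical class $K$. Put $\hH=H-(d+1)E$. For $n\ge d+3$ we have
\begin{equation}\label{eq:kappa}
\hH^2=d(n-d-2)-1>0,\qquad \kappa:=-K\cdot\hH=de_1+e_3+e_4-d-1\ge1 .
\end{equation}
Note that $\kappa=1$ only if all $e_\sigma=1$.

\begin{theorem}\label{thm:curve}
Let $n$ be admissible. Then a generic member of $|\hH|$ is defined by a full polynomial and is a smooth irreducible curve of genus $g-d(d+1)/2$. Moreover,
$$
\dim|\hH|=g+B-1-\frac{(d+1)(d+2)}2 .
$$
\end{theorem}

First we use closed polygons to restrict the possible fixed components of $|\hH|$.

\begin{lemma}\label{lem:left}
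A generic member of $|\hH|$ is full, and $|\hH|$ has no base points in the open torus orbit of $Y_3$.
\end{lemma}

\begin{proof}
Take generic vectors $V_k$, $k\in\Z/n\Z$. By Cramer's rule we may put
$$
c_\alpha(x)=\pm\det\big(V_{\pi(x)+a}:\ a\in A\setminus\{\pi(\alpha)\}\big).
$$
These determinants are nonzero by $(a)$, so $R$ is a full member of $|\hH|$.

A base point in the open orbit of $Y_3$ would be a root of \eqref{eq:left} independent of the vectors $V_k$. Then for some orbit $O$ the ratio $\prod_O c_{(0,0)}/\prod_O c_{(0,1)}$ would be constant. Determinants corresponding to different subsets of $\Z/n\Z$ are non-proportional irreducible polynomials. Therefore $A\setminus\{s\}$ would be a translate of $A\setminus\{0\}$ in $\Z/n\Z$. Let us show that this is impossible.

By a \emph{run} of a subset of $\Z/n\Z$ we mean a maximal progression with difference $r$ contained in it. If $e_1>1$, then $A_+$ and $A_-$ lie in different cosets of the subgroup generated by $r$, and by $(b)$ they do not fill these cosets. So they are the runs of $A$. If $e_1=1$, then $A\ne\Z/n\Z$ because $n\ge d+3$, and either $A_\pm$ are the runs of $A$, or $A$ is a single run.

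Suppose that $A$ is a single run. Then one of $0,s$ is its first element, and the other is neither first nor last. So one of our two sets has one run and the other has two, and they are not translates.

Suppose that $A_\pm$ are the runs of $A$. The runs of $A\setminus\{0\}$ start at $r$ and $s$ and have lengths $p$ and $q+1$. The runs of $A\setminus\{s\}$ start at $0$ and $s+r$ and have lengths $p+1$ and $q$. A translation of the first set onto the second must therefore send $r$ to $s+r$ and $s$ to $0$, and forces $p=q$. This gives $2s\equiv0\pmod n$, contrary to $(c)$.
\end{proof}

The function $\chi^{(n',0)}$ extends to a morphism $\widehat Y\to\PP^1$. Its fiber over $1$ is $F+E$, where $F$ and $E$ are smooth rational curves with self-intersection $-1$. Both are disjoint from $Y_3$. The intersection number of $H$ with a fiber is $n'$, so by $(b)$
\begin{equation}\label{eq:EF}
\hH\cdot E=d+1,\qquad \hH\cdot F=n'-d-1\ge0 .
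\end{equation}

\begin{lemma}\label{lem:fixed}
The fixed part of $|\hH|$ is $kG$, where $k\ge0$ and $G$ is either $E$ or $F$.
\end{lemma}

\begin{proof}
Since a generic member is full, no boundary divisor is fixed. So a fixed component other than $E$ is given by an irreducible Laurent polynomial $f$ dividing all members. The Newton polygon of $f$ is a Minkowski summand of $n\Delta$. If it is not a horizontal segment, it has an edge whose inner normal has a positive first coordinate. The only such normal of $\Delta$ is $\ell_3$. A root of the corresponding edge polynomial of $f$ would be a base point excluded by Lemma \ref{lem:left}.

Thus, up to a unit, $f=\chi^{(n',0)}-\mathrm{const}$, and the component lies in a fiber over a point of $\C^*$. A whole fiber moves in a pencil, so it cannot be contained in the fixed part. The only reducible fiber over $\C^*$ is $F+E$, and the lemma follows.
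\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The remaining argument is of the kind used for linear systems on rational surfaces, cf.\ \cite{Ha}. Let $N=\hH-kG$ be the moving part, and put $c=\hH\cdot G\ge0$. Then
$$
\hH^2=N^2+2kc+k^2,\qquad N\cdot G=c+k,\qquad K\cdot N=k-\kappa .
$$
The surface $\widehat Y$ is rational and $\hH$ is effective, so $h^2(\hH)=0$. By the Riemann--Roch theorem,
\begin{equation}\label{eq:RR}
h^0(N)=h^0(\hH)\ge\chi(\hH)=1+\tfrac12(N^2+2kc+k^2+\kappa)=\chi(N)+kc+\tfrac12k(k+1).
\end{equation}
Here $\chi(\cdot)$ is the Euler characteristic. By \eqref{eq:kappa} we have $h^0(N)\ge2$.

\emph{Step 1: a generic member of $|N|$ is reduced and irreducible.} Otherwise, by Bertini's theorem, $|N|$ is composed with a pencil. Then $N\sim t\Phi$ with $t\ge2$ and $\Phi^2\ge0$, and $h^0(N)\le t+1$. So \eqref{eq:RR} gives
$$
2t\ge N^2+2kc+k^2+\kappa .
$$
If $k=0$, then $N^2$ and $\kappa$ are positive multiples of $t^2$ and $t$, and we get the false inequality $2t\ge t^2+t$. If $k\ge1$, then $t$ divides $N\cdot G=c+k>0$. Hence $2c+2k\ge 2kc+k^2+\kappa$, which forces $k=\kappa=1$. But then $N\cdot Y_3=e_3=1$ is not divisible by $t$.

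\emph{Step 2: $k=0$.} Let $\Gamma\in|N|$ be reduced and irreducible. Since $H^1(\cO_{\widehat Y})=0$, we have $h^0(N)=\chi(N)+h^1(N|_\Gamma)$. By adjunction and Serre duality on $\Gamma$,
\begin{equation}\label{eq:h1}
h^1(N|_\Gamma)=h^0(K|_\Gamma)\le\max(0,k-\kappa+1).
\end{equation}
If $k\ge1$, comparison with \eqref{eq:RR} yields $kc+k(k+1)/2\le k-\kappa+1$. So $k=\kappa=1$ and $c=0$. However, $\kappa=1$ implies $n'=n\ge d+3$, and then both numbers in \eqref{eq:EF} are positive. Thus $k=0$.

Now \eqref{eq:h1} gives $h^1(\hH|_\Gamma)=0$ and $h^0(\hH)=\chi(\hH)$. This is the stated dimension formula.

\emph{Step 3: smoothness.} By Bertini's theorem it suffices to show that $\Gamma$ is smooth at each base point $y$ of $|\hH|$. All sections of $\hH|_\Gamma$ extend to $\widehat Y$, so they all vanish at $y$. Hence $H^1(I_y\otimes\hH|_\Gamma)\ne0$, where $I_y\subset\cO_\Gamma$ is the ideal of $y$. By Serre duality there is a nonzero homomorphism $I_y\to K|_\Gamma$. Both sheaves are torsion free of rank one, so it is injective. Their degrees are $-1$ and $-\kappa\le-1$, so it is an isomorphism. Therefore $I_y$ is invertible, and $y$ is a smooth point of $\Gamma$.

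The genus is given by the adjunction formula.
\end{proof}

\section{Algebraic-geometric integrability in any dimension}

We treat twisted and closed polygons together. In the closed case $n$ is assumed to be admissible.

\subsection{From spectral data to polygons}

\begin{definition}\label{def:data}
A \emph{spectral datum} consists of the following objects.

1) A generic curve $\Gamma$ in $|H|$ (twisted case) or in $|\hH|$ (closed case). Its genus is denoted by $\gamma$, so $\gamma=g$ or $\gamma=g-d(d+1)/2$ respectively.

2) An effective divisor $Q$ of degree $d+1$ on $\Gamma$. In the twisted case it is any set of $d+1$ points of $\Gamma\cap\Ss$. In the closed case $Q=E|_\Gamma$.

3) A \emph{marking}: for each side $\sigma$, a decomposition of $Z_\sigma:=Y_\sigma|_\Gamma$ into a sum of effective divisors $Z_{\sigma,k}$ of degree $m_\sigma$, indexed by $k\in\Z/e_\sigma\Z$.

4) A line bundle $L\in\Pic^\gamma(\Gamma)$.
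\end{definition}

We do not need $Q$ and $Z_\sigma$ to be reduced. The data 1)--3) form a variety $\cB$, which is a finite cover of a dense open subset of the linear system. The data 1)--4) form a family of Jacobians $\cJ\to\cB$. In the twisted case $\Ss$ acts on $\cB$ and $\cJ$ by translating the curves. By Proposition \ref{prop:tw} this action is generically free on $\cB$, so the birational quotient $\cJ/\Ss\to\cB/\Ss$ is a family of the same Jacobians. Since $2g+B=nd+2$, Proposition \ref{prop:tw} and Theorem \ref{thm:curve} give
\begin{equation}\label{eq:dim}
\begin{aligned}
\dim\cJ/\Ss&=2g+B-2=nd &&\text{(twisted case)},\\
\dim\cJ&=2g+B-1-(d+1)^2=d(n-d-2) &&\text{(closed case)}.
\end{aligned}
\end{equation}

For $\bk=(k_1,k_2,k_3,k_4)\in\Z^4$ define the divisor
$$
\bd(\bk)=\sum_{\sigma=1}^4\ \sum_{0\le k<k_\sigma}Z_{\sigma,k}
\qquad\text{of degree}\qquad |\bk|:=pk_1+qk_2+k_3+k_4 .
$$
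For $k_\sigma<0$ the inner sum means $-\sum_{k_\sigma\le k<0}Z_{\sigma,k}$. The map $\ell=(\ell_1,\dots,\ell_4):\Z^2\to\Z^4$ satisfies $|\ell(x)|=0$. Since $\chi^\lambda$ has order $\ell_\sigma(\lambda)/e_\sigma$ along $Y_\sigma$, we have
\begin{equation}\label{eq:per}
\bd(\bk+\ell(\lambda))=\bd(\bk)+\dv\chi^\lambda,\qquad\lambda\in\Lambda .
\end{equation}
For $x\in\Z^2$ and $\ba\in\Z^4$ consider the following space of meromorphic sections of $L$:
$$
W_x(\ba)=H^0\big(\Gamma,L(-\bd(\ell(x)+\ba))\big).
$$
The four divisors $Z_\sigma$ have disjoint supports. Therefore $W_x(\ba)\cap W_x(\ba')=W_x(\max(\ba,\ba'))$, where the maximum is taken componentwise.

A generic line bundle of degree $\delta$ has $\max(0,\delta-\gamma+1)$ independent sections, and it has no base points if $\delta=\gamma+1$. Only finitely many vectors $\ba$ are used below, and by \eqref{eq:per} only the class of $x$ modulo $\Lambda$ matters. So for generic $L$ the following properties hold.

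\smallskip
(G1) $\dim W_x(\ba)=\max(0,1-|\ba|)$.

(G2) If $|\ba|=-d$, the restriction $W_x(\ba)\to H^0(L|_Q)\cong\C^{d+1}$ is an isomorphism.

(G3) A nonzero element of $W_x(0)$, as a section of $L(-\bd(\ell(x)))$, has no zeros on $\bigcup Z_\sigma$.

(G4) The bundle $L(Z_{4,-1})$ has no base points.
\smallskip

\noindent
Indeed, (G2) and (G3) say that certain bundles of degree $\gamma-1$ have no sections.

Choose generators $\psi(x)$ of the lines $W_x(0)$. By \eqref{eq:per} this can be done so that $\psi(x+\lambda)=\chi^\lambda\psi(x)$ for all $\lambda\in\Lambda$. We have $w=1$ on $Q$, so the restriction $\psi(x)|_Q$ depends only on $\pi(x)$. Set
$$
V_{\pi(x)}=\psi(x)|_Q\in H^0(L|_Q).
$$
Then $V_{k+n}=MV_k$, where $M$ is the multiplication by $z|_Q$. In the closed case $z=1$ on $E$, so $M=1$.

\begin{lemma}\label{lem:constr}
The vectors $V_k$ define a twisted (respectively, closed) $n$-gon with the following properties.

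$i)$ For each $k$ the vectors $V_{k+a}$, $a\in A$, span $H^0(L|_Q)$. The operator $\cD$ of the polygon annihilates $\psi$, and its coefficients at the vertices of $\Delta$ vanish nowhere.

$ii)$ The map $T$ is defined at this polygon, and $Tv_{\pi(x)}$ is the restriction to $Q$ of the line $W_x(\tau)$, where $\tau=(1,0,0,-p)$.
\end{lemma}

\begin{proof}
By (G1) the spaces
$$
W^+=W_x(0,0,0,-p),\qquad W^-=W_x(1,-1,0,-p),\qquad W^0=W_x(0,-1,0,-p)
$$
have dimensions $p+1$, $q+1$ and $d+1$. The intersection $W^+\cap W^-=W_x(\tau)$ is a line, and hence $W^++W^-=W^0$.

For $0\le i\le p$ the section $\psi(x+(i,0))$ spans $W_x(0,0,i,-i)$. It lies in $W_x(0,0,i,-p)$. It does not lie in $W_x(0,0,i+1,-p)$, because $W_x(0,0,i+1,-i)=0$. So these $p+1$ sections are independent and form a basis of $W^+$. In the same way, the sections $\psi(x+(j,1))$, $0\le j\le q$, which span the lines $W_x(1,-1,j,q-p-j)$, form a basis of $W^-$.

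Thus the $d+2$ sections $\psi(x+\alpha)$, $\alpha\in S$, span $W^0$. The only relation between them is obtained by expanding a generator of $W_x(\tau)$ in the two bases. If the first coefficient of either expansion vanished, this generator would lie in $W_x(1,0,1,-p)=0$. If the last coefficient vanished, it would lie in $W_x(1,0,0,1-p)=0$.

By (G2), restriction to $Q$ is an isomorphism on $W^0$. So all these statements carry over to the vectors $V_{\pi(x+\alpha)}$, which proves $i)$ and $ii)$.
\end{proof}

\subsection{The spectral transform and the dynamics}

\begin{theorem}\label{thm:bir}
The above construction gives birational maps $\cJ/\Ss\dashrightarrow{\mathcal P}_n$ in the twisted case and $\cJ\dashrightarrow{\mathcal C}_n$ in the closed case.
\end{theorem}

\begin{proof}
Add to a spectral datum a \emph{framing}, i.e., an isomorphism $H^0(L|_Q)\cong\C^{d+1}$ up to a factor. A generic framed datum gives a polygon in $\PP^d$, which does not depend on the choice of the generators $\psi(x)$. This map is rational and $PGL_{d+1}$-equivariant, and it is $\Ss$-invariant in the twisted case. By \eqref{eq:dim}, each component of the space of framed data (modulo $\Ss$ in the twisted case) has the same dimension as the irreducible variety of polygons. So it suffices to prove that the map is injective on a dense open set. It will then follow that there is only one component and that the map is birational.

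Suppose that two generic framed data give the same polygon. The two lifts are related by $V'_k=\beta_kV_k$, where $\beta_{k+n}=\zeta\beta_k$, and $\zeta=1$ in the closed case. Translate the first datum by the element of $\Ss$ with $z=\zeta$, and replace $\psi(x)$ by $\beta_{\pi(x)}\psi(x)$. Now the two lifts coincide. It remains to show that the lift $(V_k)$ determines the framed datum.

\emph{The curve.} The lift determines $\cD$ up to a left factor, and hence $R$ up to a constant. By Lemmas \ref{lem:R} and \ref{lem:constr}, the polynomial $R$ is full. At a generic point of $\Gamma$ lying over $\chi\in\TT$, the values of $\psi$ give a nonzero element of ${\mathcal F}_\chi$ annihilated by $\cD$. So $R$ is divisible by the equation of $\Gamma$. That equation is also full, so the two coincide up to a constant.

\emph{The divisor $Q$.} In the twisted case $Q$ consists of the points of $\Ss$ whose coordinates $z$ are the eigenvalues of $M$. In the closed case it is determined by $\Gamma$.

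\emph{The marking.} Since $R$ is irreducible, it vanishes to first order at a generic point of $\Gamma$. At such a point the kernel of $\cD$ on ${\mathcal F}_\chi$ is one-dimensional. Thus $\cD$ determines the rational functions $f_x=\psi(x)/\psi(0)$ on $\Gamma$. By (G3), the part of $\dv f_x$ supported on $Z_\sigma$ is $\sum_{0\le k<\ell_\sigma(x)}Z_{\sigma,k}$. Each $\ell_\sigma$ maps $\Z^2$ onto $\Z$, so all $Z_{\sigma,k}$ are determined.

\emph{The line bundle.} The sections $\psi(0,0)$ and $\psi(1,0)$ form a basis of $H^0(L(Z_{4,-1}))$. By (G4), the polar divisor of $f_{(1,0)}$ lies in the class $L(Z_{4,-1})$. This determines $L$.

\emph{The framing.} We now know all $\psi(x)$ up to one common factor. The framing sends the vectors $\psi(x)|_Q$, which span $H^0(L|_Q)$, to $V_{\pi(x)}$. So it is determined as well.
\end{proof}

For $\ba\in\Z^4$ with $|\ba|=0$ define an automorphism $\Theta_\ba$ of $\cJ$. It keeps $\Gamma$ and $Q$, and acts by
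$$
Z_{\sigma,k}\mapsto Z_{\sigma,k+a_\sigma},\qquad L\mapsto L(-\bd(\ba)).
$$

\begin{theorem}\label{thm:dyn}
Under the birational maps of Theorem \ref{thm:bir}, the map $T$ becomes $\Theta_\tau$, and the index shift by $\pi(x)$ becomes $\Theta_{\ell(x)}$. In particular, $T$ is birational. The iterate $T^{e_1e_4}$ preserves each Jacobian and acts on it as the translation by the class of $pe_1Z_4-e_4Z_1$.
\end{theorem}

\begin{proof}
If $\bd'$ corresponds to the marking $Z_{\sigma,k+a_\sigma}$, then $\bd(\bk+\ba)=\bd(\ba)+\bd'(\bk)$. So $\Theta_\ba$ replaces each line $W_y(0)$ by $W_y(\ba)$. For $\ba=\ell(x)$ this is the index shift, and for $\ba=\tau$ it is $T$ by Lemma \ref{lem:constr}. Furthermore, $\Theta_\ba\Theta_{\ba'}=\Theta_{\ba+\ba'}$. The vector $e_1e_4\tau$ does not change the marking, and $\bd(e_1e_4\tau)=e_4Z_1-pe_1Z_4$.
\end{proof}

Together with Proposition \ref{prop:adm}, this proves all the claims of Theorem \ref{thm:main} on algebraic-geometric integrability.

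\begin{example}
For the classical pentagram map, formula \eqref{eq:g} gives $g=n-1$ for odd $n$ and $g=n-2$ for even $n$. For closed polygons we get $n-4$ and $n-5$, in agreement with \cite{Sol}.

For the dented maps in 3D and odd $n$ it gives $g=3\lfloor n/2\rfloor-1$ if $3$ divides $n$, and $g=3\lfloor n/2\rfloor$ otherwise, in agreement with \cite{KS2}.

For the short-diagonal map in any dimension, $g=d(n-\gcd(n,2))/2$.
\end{example}

\section{Liouville integrability on twisted polygons}

We construct the Poisson structure from the spectral data, using the standard form $\sum d\log z_i\wedge d\log w_i$, cf.\ \cite{KP}.

\begin{theorem}\label{thm:poisson}
The space ${\mathcal P}_n$ carries a rational Poisson structure of generic rank $2g$, invariant under all maps $\Theta_\ba$. The $\Ss$-invariant rational functions of the spectral curve are commuting first integrals, and $nd-g$ of them are independent.
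\end{theorem}

\begin{proof}
Normalize the equation of $\Gamma$ to have the constant term $1$. Write it as $R=R_\partial+\sum_\mu h_\mu\chi^\mu$, where $\mu$ runs over the $g$ interior points of $n\Delta$ and $R_\partial$ collects the boundary terms. Fix a generic $R_\partial$. This fixes the boundary points of $\Gamma$.

Let $\varpi$ be the pull-back of $d\log z\wedge d\log w$ to the total space of the family of smooth curves $\Gamma_h$. Differentiating the equation $R=0$, we get
$$
\varpi=\sum_\mu dh_\mu\wedge\omega_\mu,\qquad \omega_\mu=\frac{\chi^\mu\,d\log z}{w\,\partial_wR}.
$$
The forms $\omega_\mu$ restrict to a basis of holomorphic differentials on $\Gamma_h$, see \cite{Kh}.

Near a boundary point choose toric coordinates $(\xi,\eta)$ in which the boundary is $\xi=0$. The curve is given by $\log\eta=\log\eta_0+\xi u(\xi,h)$, with $\eta_0$ constant and $u$ holomorphic. So $\varpi=\pm d\xi\wedge du$ there. Thus $\varpi$ is a closed holomorphic form, and its pull-back by any boundary point, regarded as a section of the family, vanishes.

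Fix a boundary point $o$. Let $y=y(h)$ be a local section, joined to $o$ by a continuous family of paths in the fibers. Integrating $\varpi$ along these paths and applying the Stokes formula, we obtain
\begin{equation}\label{eq:stokes}
y^*\varpi=\sum_\mu dh_\mu\wedge d\int_o^y\omega_\mu .
\end{equation}
A generic $L\in\Pic^g(\Gamma_h)$ equals $\cO(y_1+\dots+y_g)$ for a unique effective divisor. Hence $\Omega=\sum_iy_i^*\varpi$ is a rational $2$-form on the space of pairs $(h,L)$. By \eqref{eq:stokes},
$$
\Omega=\sum_\mu dh_\mu\wedge d\varphi_\mu,\qquad \varphi_\mu=\sum_{i=1}^g\int_o^{y_i}\omega_\mu .
$$
By the Jacobi inversion theorem, $(h,\varphi)$ are local coordinates. So $\Omega$ is symplectic and the $h_\mu$ commute. A translation of $L$ by a degree zero divisor supported on the boundary adds to $\varphi_\mu$ an integer combination of integrals $\int_o^{o'}\omega_\mu$, where $o'$ are boundary points. By \eqref{eq:stokes} with $y=o'$, this does not change $\Omega$.

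Now let $R_\partial$ vary, and declare its coefficients to be Casimirs. We get a rational Poisson structure of rank $2g$ on the space of pairs $(\Gamma,L)$, and hence on its finite cover $\cJ$. It is invariant under all $\Theta_\ba$, and all functions of $\Gamma$ commute.

The form $d\log z\wedge d\log w$ is translation invariant, so the structure descends to $\cJ/\Ss$. Consider the ratio of the coefficients of $R$ at two vertices of $n\Delta$ with different values of $\pi$. It is a Casimir, and $\Ss$ rescales it nontrivially. Its generic level set is a Poisson submanifold, which maps to $\cJ/\Ss$ dominantly and with finite fibers. So the rank on the quotient is still $2g$. Finally, $\dim|H|/\Ss=g+B-2=nd-g$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Index shifts commute with $T$, have finite order on ${\mathcal P}_n$ and ${\mathcal C}_n$, and preserve the integrals and the Poisson structure. So Theorem \ref{thm:main} also holds for the inverse of $T$ composed with any shift. By Example \ref{ex:dent}, it therefore applies to the dented and deep-dented maps. Taking $r=1$, $p=m$, $q=d-m$, $s=m+1$ we obtain Theorem \ref{thm:dented}.

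\begin{remark}
We do not compare this Poisson structure with that of \cite{Iz}, and we do not claim that there is one on ${\mathcal C}_n$.
\end{remark}

\section{A non-integrable pentagram map}

Recall that the \emph{dynamical degree} $\lambda(f)=\lim_{t\to\infty}(\deg f^t)^{1/t}$ of a dominant rational map $f$ is a birational invariant. We use the following case of the product formula of \cite{DN}. If $f$ permutes the fibers of a rational fibration, then $\lambda(f)$ is the maximum of the dynamical degree of the induced map of the base and the exponential growth rate of the degrees of $f^t$ on a general fiber. In particular, algebraic-geometric integrable maps have $\lambda=1$.

Write $T_{(2,3),(1,1)}=\beta\circ\alpha$, where $\alpha$ takes a polygon to the sequence of planes $P_k=(v_k,v_{k+2},v_{k+5})$, and $\beta$ takes a sequence of planes to the points $P_k\cap P_{k+1}\cap P_{k+2}$. In homogeneous coordinates both maps are given by trilinear formulas, the triple wedge products. We say that such a map is \emph{defined} at a point if none of these products vanishes. This fails only in codimension two. Let $n\ge12$ be even, and consider closed $n$-gons first.

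\begin{lemma}\label{lem:exc}
The maps $\alpha$ and $\beta$ are birational. A hypersurface contracted by $\beta$ is one of the irreducible hypersurfaces
$$
\Sigma^\beta_k=\{\det(P_k,P_{k+1},P_{k+2},P_{k+3})=0\}.
$$
A hypersurface contracted by $\alpha$ is one of the irreducible hypersurfaces
$$
\Sigma^\alpha_k=\{P_k\wedge P_{k-2}\wedge P_{k-5}=0\}.
$$
\end{lemma}

\begin{proof}
Outside all $\Sigma^\beta_k$, the plane $P_k$ is recovered as the span of the three new vertices lying in it. Outside all $\Sigma_k^\alpha$, we recover $v_k=P_k\cap P_{k-2}\cap P_{k-5}$. So both maps are injective off these sets.

The set $\Sigma_k^\beta$ is an irreducible hypersurface since the determinant is irreducible. The set $\Sigma^\alpha_0$ consists of the polygons for which the pairs $\{v_2,v_5\}$, $\{v_{-2},v_3\}$, $\{v_{-5},v_{-3}\}$ lie in three planes having a common line through $v_0$. These seven indices are distinct modulo $n$. So $\Sigma_0^\alpha$ is a proper subset, and it is the image of an irreducible variety: one chooses $v_0$, the line, the planes, and then the remaining vertices.
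\end{proof}

\begin{lemma}\label{lem:wit}
Each of the hypersurfaces $\Sigma_k^\alpha$, $\Sigma_k^\beta$ contains a point whose whole forward orbit under the alternating maps $\alpha$ and $\beta$ is defined.
\end{lemma}

\begin{proof}
Let $(u_k)$ be a closed $(n/2)$-gon in which any four consecutive vertices are independent. Double its vertices by setting $v_{2k}=v_{2k+1}=u_k$. Then
$$
P_{2k}=(u_k,u_{k+1},u_{k+2}),\qquad P_{2k+1}=(u_k,u_{k+1},u_{k+3}).
$$
These two planes meet in the line $(u_k,u_{k+1})$, and hence
$$
P_{2k}\cap P_{2k+1}\cap P_{2k+2}=P_{2k+1}\cap P_{2k+2}\cap P_{2k+3}=u_{k+1}.
$$
So $\beta\circ\alpha$ is defined at the doubled polygon and shifts its indices by $2$. Therefore its whole forward orbit is defined.

The planes $P_0,\dots,P_3$ all pass through $u_1$, so $\alpha(v)\in\Sigma_0^\beta$. Next,
$$
P_0\cap P_{-2}=(u_0,u_1),\qquad P_{-5}=(u_{-3},u_{-2},u_0).
$$
So $v\in\Sigma^\alpha_0$ as soon as $\det(u_{-3},u_{-2},u_0,u_1)=0$. Since $n/2\ge6$, the residues $-3,-2,0,1$ are distinct and are not four consecutive residues modulo $n/2$. Hence this irreducible determinant can vanish while all determinants of four consecutive vertices are nonzero. Shifting the indices, we obtain the required points for all $k$.
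\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We apply the algebraic stability argument of Forn\ae ss and Sibony \cite{FoS}. Composing the trilinear formulas, we express each vertex of the $t$th iterate by four multihomogeneous polynomials of total degree $9^t$. We claim that they have no common factor.

Otherwise they all vanish on an irreducible hypersurface $\Sigma_0$. Let $\Sigma_1,\Sigma_2,\dots$ be the closures of its successive images under $\alpha,\beta,\alpha,\dots$. This sequence reaches a variety $\Sigma_j$ on which the next map is nowhere defined. Then $\Sigma_j$ has codimension at least two, so some hypersurface $\Sigma_i$ with $i<j$ is contracted. By Lemmas \ref{lem:exc} and \ref{lem:wit}, $\Sigma_i$ contains a point whose forward orbit is defined. So any given number of further steps is defined on a dense open subset of $\Sigma_i$. This is a contradiction.

Thus on $(\PP^3)^n$ the $t$th iterate multiplies the sum of the hyperplane classes of the factors by $9^t$, and the dynamical degree is $9$.

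Twisted $n$-gons with a fixed monodromy $M$ also form the variety $(\PP^3)^n$, and the composed formulas have the same degree $9^t$. For each $t$ the absence of a common factor is an open condition on $M$, and it holds for $M=1$. Since the map preserves $M$, the product formula gives $\lambda=9$ on the variety of all twisted $n$-gons.

Finally, the map commutes with $PGL_4$. If we identify the generic orbits with $PGL_4$ by means of five consecutive vertices, the iterates act on them by right multiplications, which have degree $1$. By the product formula, the dynamical degree on ${\mathcal C}_n$ and on ${\mathcal P}_n$ is $9$ as well.
\end{proof}

In 3D the jump tuples $(1,b)$, $(a,1)$ and $(2,2)$ give integrable maps by Theorem \ref{thm:main}, while $(2,3)$ does not. We have not obtained a complete classification.

\begin{problem}
Does the map $T_{(a,b),(1,1)}$ have dynamical degree $9$ on $n$-gons with large $n$ whenever $a,b\ge2$ and $(a,b)\neq(2,2)$?
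\end{problem}

\end{document}
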